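\documentclass[runningheads,11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\las}{\mathrm{las}}
\newcommand{\mim}{\mathrm{mim}}
\newcommand{\Chain}{\mathrm{Chain}}
\newcommand{\wO}{\mathsf{O}}
\newcommand{\wL}{\mathsf{L}}
\newcommand{\wR}{\mathsf{R}}
\begin{document}
\title{Tight bounds for the Lasserre hierarchy on graphs of bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Lasserre hierarchy on graphs of bounded rank-width}
\institute{}
\maketitle

\begin{abstract}
A constant level of the Lasserre (sum-of-squares) hierarchy solves $q$-Coloring and Max Independent Set on graphs of bounded tree-width, and needs no decomposition to do so.
We show that this fails for bounded rank-width, and hence for bounded clique-width, boolean-width and mim-width.
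For $q$-Coloring, with any fixed $q\geq3$, the level required on $n$-vertex graphs is $\Theta(\log n)$: level $\Omega(\log n)$ is necessary at rank-width $8$, and level $O(qk\log n)$ is sufficient at mim-width $k$.
For Max Independent Set, exactness requires level $\Omega(\log n)$ at rank-width $4$.
Moreover, at rank-width $5$ every fixed level has an integrality gap of $n^{\Omega(1)}$.
It remains open whether a polylogarithmic level is exact for Max Independent Set on these graphs.
\end{abstract}

\section{Introduction}
An NP-hard problem on a well-structured graph can be attacked in two ways.
One may compute a decomposition of the graph and run dynamic programming along it.
One may also run a generic method, such as local consistency or a hierarchy of convex relaxations, and let the decomposition appear only in the analysis.
In this paper we ask how far the second approach extends to dense graphs.
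We study the Lasserre hierarchy~\cite{Las01}, which is at least as strong as those of Sherali--Adams and Lov\'asz--Schrijver~\cite{Lau03}, on $q$-Coloring and Max Independent Set.

For tree-width both approaches succeed.
On graphs of tree-width $k$, local consistency on $k+1$ vertices decides $q$-Coloring~\cite{DKV02}, and $k+O(1)$ rounds of the Sherali--Adams hierarchy give the stable set polytope~\cite{BO04}.
The first approach is known to extend to bounded clique-width, or equivalently bounded rank-width, where both problems are solvable in polynomial time~\cite{CMR00,HO08,OS06}.
Does a constant level of the Lasserre hierarchy solve them too?
We have found neither an answer to this question nor an explicit statement of it in the literature, but there are reasons to hope for a positive answer.
The corresponding statement is true for Graph Isomorphism, by a theorem of Grohe and Neuen~\cite{GN19} combined with~\cite{AM13}.
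A positive answer would also be a first step towards a generic algorithm for the more general parameter mim-width~\cite{V12}, where finding the decomposition is a well-known obstacle~\cite{BKR23}.

The known lower bounds do not decide the question.
Those for the Lasserre hierarchy on general graphs~\cite{S08,T09} start from expanding constraint systems and come with no constant bound on the width.
The closest result we know is due to Au and Tun\c{c}el~\cite{AT23}.
They give graphs, which can be checked to have bounded clique-width, whose stable set polytope needs linearly many rounds of the Lov\'asz--Schrijver semidefinite operator.
However, a lower bound for that operator does not transfer to the Lasserre hierarchy.

We answer the question in the negative.
For every fixed $q\geq3$ and every $t$, we construct a graph of rank-width at most $8$ on $2^{O(t)}$ vertices that is not $q$-colorable and is accepted by level $t$.
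We also prove that level $qk(1+\lfloor\log n\rfloor)$ decides $q$-Coloring on all $n$-vertex graphs of mim-width at most $k$.
Thus the right level is $\Theta(\log n)$ whether one bounds clique-width, rank-width, boolean-width or mim-width.
For Max Independent Set we obtain a logarithmic lower bound at rank-width $4$, and a polynomial integrality gap for every fixed level at rank-width $5$.

The upper bound is short.
It relies on the fact that a union of neighborhoods across a cut of small width is already the union of a few of them.
This was shown by Bui-Xuan, Telle and Vatshelle for boolean-width~\cite{BTV09}, and by Belmonte and Vatshelle for induced matchings~\cite{BV13}.
We combine it with the classical rule of evaluating the more demanding subtree first, as in register allocation~\cite{SU70}.

The lower bound is our main contribution.
We build recursively a gadget in which one of three vertex classes must be used.
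A first recursion gives signed measures under which no function of low degree can tell which class is used.
A second recursion places these signed measures at random positions among true distributions, so rarely that the average is nonnegative on squares.
Obtaining a pseudo-expectation by extrapolating from true distributions goes back to Grigoriev~\cite{G01}, and orthogonal polynomials are used in a sum-of-squares lower bound by Potechin~\cite{P20}.
We also use the decomposition of Efron and Stein~\cite{ES81}, in a signed form.
Everything we need from these techniques is proved below.

\section{Framework}\label{sec_def}
Graphs are finite and simple, and $\log$ is in base $2$.
We write $N(X)=\bigcup_{x\in X}N(x)$, and $\alpha(G)$ for the maximum size of an independent set of $G$.

\begin{definition}[Width parameters]
\emph{A {\sl decomposition tree} of $G$ is a rooted binary tree whose leaves are the vertices of $G$.
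For a node $w$, let $V_w$ be the set of leaves below $w$.
For $A\subseteq V(G)$, consider the bipartite graph formed by the edges between $A$ and $V(G)\setminus A$.
The {\sl cut-rank} of $A$ is the $GF(2)$-rank of its bipartite adjacency matrix, and $\mim(A)$ is the maximum size of an induced matching in it.
The {\sl rank-width} $rw(G)$ is the minimum, over all decomposition trees, of the largest cut-rank of a set $V_w$.
The {\sl mim-width} $mimw(G)$ is defined in the same way from $\mim$, and the {\sl boolean-width} $\beta w(G)$ from the function $A\mapsto\log|\{N(X)\setminus A: X\subseteq A\}|$.}
\end{definition}

An induced matching of size $k$ gives a $k\times k$ identity submatrix and $2^k$ distinct unions.
Hence $mimw(G)\leq rw(G)$ and $mimw(G)\leq\beta w(G)$.
About the clique-width $cw(G)$ we only use that $rw(G)\leq cw(G)\leq2^{rw(G)+1}-1$~\cite{OS06} and $\beta w(G)\leq cw(G)$~\cite{BTV09}.

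\begin{definition}[Constraint system]
\emph{A {\sl constraint system} consists of a finite set of variables, a finite domain, and a set of {\sl forbidden} partial assignments, each on one or two variables.
A {\sl monomial} is the function on full assignments that indicates agreement with a given partial assignment.
Its {\sl degree} is the number of variables assigned, and it is {\sl bad} if the partial assignment contains a forbidden one.
A real function has {\sl degree at most $d$} if it is a linear combination of monomials of degree at most $d$.}
\end{definition}

\begin{definition}[Lasserre hierarchy]
\emph{Let $t\geq1$.
A {\sl pseudo-expectation of level $t$} for a constraint system is a linear functional $\pE$ on the functions of degree at most $2t$ such that $\pE(1)=1$, $\pE(M)=0$ for every bad monomial $M$ of degree at most $2t$, and $\pE(f^2)\geq0$ for every $f$ of degree at most $t$.}
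\end{definition}

For $q$-Coloring the variables are the vertices, the domain is a set of $q$ colors, and adjacent vertices are forbidden to have the same color.
Level $t$ {\sl accepts} $G$ if a pseudo-expectation of level $t$ exists.
Evaluation at a proper coloring shows that $q$-colorable graphs are accepted at all levels.
For Max Independent Set we have a variable $x_v\in\{0,1\}$ for each vertex $v$, and $x_u=x_v=1$ is forbidden for each edge $uv$.
The maximum of $\pE(\sum_vx_v)$ at level $t$ is denoted by $\las_t(G)$, and it is at least $\alpha(G)$.

\begin{lemma}\label{lem_transfer}
Let $X\mapsto X'$ map the assignments of a system $\mathcal S$ to assignments of a system $\mathcal S'$, so that each variable of $\mathcal S'$ is determined by at most one variable of $\mathcal S$.
Suppose that whenever $X'$ contains a forbidden partial assignment, $X$ contains one on the variables that determine it.
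If $\mathcal S$ has a pseudo-expectation $\pE$ of level $t$, then $f\mapsto\pE(X\mapsto f(X'))$ is a pseudo-expectation of level $t$ for $\mathcal S'$.
\end{lemma}
\begin{proof}
The substitution preserves constants and squares, and does not increase degrees.
It turns a bad monomial into a (possibly empty) sum of monomials on the determining variables, all of which are bad by assumption.
\qed
\end{proof}

\section{An upper bound using neighborhood unions}\label{sec_upper}
We begin with the fact on representatives, and include its short proof.

\begin{lemma}\label{lem_rep}\cite{BV13,BTV09}
For $X\subseteq A\subseteq V(G)$ there is $R\subseteq X$ with $|R|\leq\mim(A)$ and $N(R)\setminus A=N(X)\setminus A$.
\end{lemma}
\begin{proof}
Take $R$ minimal with the second property.
Each vertex of $R$ has a neighbor outside $A$ that is adjacent to no other vertex of $R$.
These edges form an induced matching across the cut.
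\qed
\end{proof}

\begin{theorem}\label{thm_upper}
Let $G$ be an $n$-vertex graph of mim-width at most $k$, where $k\geq1$, and let $t\geq qk(1+\lfloor\log n\rfloor)$.
Then level $t$ accepts $G$ if and only if $G$ is $q$-colorable.
\end{theorem}
\begin{proof}
Let $\pE$ be a pseudo-expectation of level $t$.
For a partial coloring $g$, let $|g|$ be the size of its domain and $M_g$ its monomial.
If $|g|\leq t$ then $\pE(M_g)=\pE(M_g^2)\geq0$.
Call $g$ {\sl alive} if $|g|\leq t$ and $\pE(M_g)>0$.
The empty coloring is alive, and alive colorings are proper.
For an uncolored vertex $v$, the monomial $M_g$ is the sum of the monomials of the $q$ extensions of $g$ to $v$.
Hence restrictions of alive colorings are alive, and an alive $g$ with $|g|<t$ has an alive extension to any further vertex.
Fix a decomposition tree with $\mim(V_w)\leq k$ for all $w$.

\medskip
\noindent\textbf{Claim \ref{thm_upper}.1.}
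\emph{Let $g$ be alive, with domain disjoint from $V_w$, and suppose $|g|+qk(1+\lfloor\log|V_w|\rfloor)\leq t$.
Then there are a proper coloring $\varphi$ of $G[V_w]$ and a set $R\subseteq V_w$ of size at most $qk$ such that $g\cup\varphi|_R$ is alive and, for every color $c$,}
\begin{equation}\label{eq_rep}
N(R\cap\varphi^{-1}(c))\setminus V_w=N(\varphi^{-1}(c))\setminus V_w.
\end{equation}

\noindent\textit{Proof.}
At a leaf we extend $g$ by one vertex.
Otherwise let $a,b$ be the children of $w$, with $|V_b|\leq|V_w|/2$.
Induction applied to $a$ and $g$ gives $\varphi_a,R_a$.
Since $\lfloor\log|V_b|\rfloor\leq\lfloor\log|V_w|\rfloor-1$, induction also applies to $b$ and $g\cup\varphi_a|_{R_a}$, and gives $\varphi_b,R_b$.
Let $\varphi=\varphi_a\cup\varphi_b$, so that $g\cup\varphi|_{R_a\cup R_b}$ is alive.

Suppose $u\in V_a$ and $v\in V_b$ are adjacent and both have color $c$.
By (\ref{eq_rep}) for $a$, the vertex $v$ has a neighbor $u'\in R_a$ of color $c$.
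By (\ref{eq_rep}) for $b$, the vertex $u'$ has a neighbor in $R_b$ of color $c$.
This is impossible in an alive coloring, so $\varphi$ is proper.
The set $R_a\cup R_b$ satisfies (\ref{eq_rep}) for $w$, and Lemma~\ref{lem_rep} shrinks each of its color classes to at most $k$ vertices.
$\Box$

\medskip
The theorem is the claim for the root and the empty coloring.
\qed
\end{proof}

\begin{remark}
The proof uses only that the alive colorings form a nonempty family of proper partial colorings with the restriction and extension properties.
It therefore applies to local consistency on $t$ vertices as well.
\end{remark}

\section{Lower bounds}\label{sec_lower}
We first construct an unsatisfiable constraint system of small width, then a pseudo-expectation for it, and finally translate it to our two problems.

\subsection{Chains of gadgets}
\begin{definition}[Gadget]
\emph{A {\sl gadget} is a graph $F$ with a partition of $V(F)$ into triangles and three pairwise disjoint vertex sets $P_1(F),P_2(F),P_3(F)$, its {\sl ports}.
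A {\sl selection} is a set of one vertex from each triangle of the partition.
An {\sl $\ell$-selection} is an independent selection that avoids the two ports other than $P_\ell(F)$.
The system $\mathcal S(F)$ has the selections as assignments, with one three-valued variable per triangle.
It forbids selecting two adjacent vertices, and selecting a vertex of a port.}
\end{definition}

From now on, ``triangle'' means a triangle of the partition.
The gadget $K$ is a single triangle, with one vertex in each port.

\begin{definition}[Chain]
\emph{The gadget $\Chain_m(F)$ consists of disjoint copies $F_1,\dots,F_{3m}$ of $F$, with all edges added between $P_3(F_s)$ and $P_1(F_{s+1})$ for $1\leq s<3m$.
Its port $P_\ell$ is the union of the sets $P_2(F_s)$ with $s\equiv\ell\pmod3$, except that $P_1$ also includes $P_1(F_1)$ and $P_3(F_{3m})$.
The copies $F_{3i-2},F_{3i-1},F_{3i}$ form its {\sl $i$-th group}.}
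\end{definition}

\begin{lemma}\label{lem_structure}
Let $F$ be obtained from $K$ by a sequence of chain operations.
\begin{enumerate}
\item[(a)] Every independent selection of $F$ meets a port.
\item[(b)] The edges between different triangles form a bipartite graph.
\item[(c)] $F$ has a decomposition tree in which all sets $V_w$ have cut-rank at most $4$ and each triangle is one of the sets $V_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This holds for $K$.
Suppose an independent selection of a chain avoids its ports.
In $F_1$ it avoids the first two ports, so by induction it meets $P_3(F_1)$.
It then avoids $P_1(F_2)$ and $P_2(F_2)$, so it meets $P_3(F_2)$, and so on.
In the end it meets $P_3(F_{3m})$, a contradiction.

(b) By induction, a vertex in a port has no neighbor outside its triangle.
So these edges form vertex-disjoint complete bipartite graphs.

(c) For a chain, take the trees of the copies and join them one at a time in the order $F_1,F_2,\dots,F_{3m}$.
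Every resulting set $V_w$ is contained in a triangle, or is the vertex set of a prefix $F_1,\dots,F_s$ of some chain $C$ occurring in the construction.
Operations performed after $C$ is built add no edges at vertices outside its ports, and treat all vertices of one port of $C$ alike.
Thus the cut matrix of the prefix has at most four distinct nonzero rows: one for each port of $C$, and one for $P_3(F_s)$.
\qed
\end{proof}

We describe selections of a chain by words over $\{1,2,3\}$, with one letter per copy.
For a single group we use the words
$$\wO_1=211,\quad\wO_2=321,\quad\wO_3=332,\quad\wR=333,\quad\wL=111.$$

\begin{lemma}\label{lem_words}
Let $w=\wR^{i-1}\wO_\ell\wL^{m-i}$ with $1\leq i\leq m$, or let $m=2$ and $w=\wO_\ell\wO_\ell$.
If $X_s$ is a $w_s$-selection of $F_s$ for each $s$, then $\bigcup_sX_s$ is an $\ell$-selection of $\Chain_m(F)$.
\end{lemma}
\begin{proof}
No letter $3$ of $w$ is immediately followed by a $1$, so the union is independent.
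The word does not begin with $1$, does not end with $3$, and has the letter $2$ only at positions congruent to $\ell$.
So the other two ports are avoided.
\qed
\end{proof}

\subsection{Signed measures that hide the port}
A {\sl signed measure} on a gadget is a real function $\beta$ on its selections with total sum $1$, and we write $\beta(f)=\sum_X\beta(X)f(X)$.
Fix $t\geq1$ and let $d=2t$.
Let $B_0=K$, and $B_j=\Chain_2(B_{j-1})$ for $1\leq j\leq d$.

\begin{definition}
\emph{For $\ell\in\{1,2,3\}$ and $p\in\mathbb R^d$ we define signed measures $\beta^j_{\ell,p}$ on $B_j$.
The measure $\beta^0_{\ell,p}$ has all its mass on the vertex of $P_\ell(K)$.
For $j\geq1$, write $[w]$ for the product of the measures $\beta^{j-1}_{w_s,p}$ over the six copies of $B_{j-1}$, and let
$$\beta^j_{\ell,p}=(1-p_j)\,[\wO_\ell\wL]+(1-p_j)\,[\wR\wO_\ell]+(2p_j-1)\,[\wO_\ell\wO_\ell].$$}
\end{definition}

By Lemma~\ref{lem_words}, $\beta^j_{\ell,p}$ is supported on $\ell$-selections.
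Its values are polynomials in $p_1,\dots,p_j$, and it is a probability distribution when $p\in[\frac12,1]^d$.

\begin{lemma}\label{lem_hide}
Let $M$ be a monomial of degree $e$ on $B_j$.
\begin{enumerate}
\item[(a)] If $p_1=\dots=p_j=0$ and $e<2^j$, then $\beta^j_{\ell,p}(M)$ does not depend on $\ell$.
\item[(b)] If $1\leq i\leq j$ and $p_1=\dots=p_{i-1}=0$, then $\beta^j_{\ell,p}(M)$ has degree at most $e/2^{i-1}$ in $p_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $j=0$ we have $M=1$.
For $j\geq1$ split $M=M'M''$ according to the two groups.
Let $a$ and $b$ be the values of $M'$ under the product measures given by $\wO_\ell$ and $\wR$.
Let $a'$ and $b'$ be the values of $M''$ under those given by $\wO_\ell$ and $\wL$.
Then
$$\beta^j_{\ell,p}(M)=ab'+ba'-aa'=bb'-(a-b)(a'-b').$$
One of $M',M''$ has degree less than $2^{j-1}$, so induction gives $a=b$ or $a'=b'$.
The value is therefore $bb'$, which does not depend on $\ell$.

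(b) We use induction on $j\geq i$.
For $j=i$ the degree in $p_i$ is at most $1$, which suffices if $e\geq2^{i-1}$.
If $e<2^{i-1}$, then by (a) the three words in the definition give $M$ the same value, and the result does not depend on $p_i$.
For $j>i$, each $[w](M)$ is a product over the six copies, and the bounds for the six parts of $M$ add up to $e/2^{i-1}$.
\qed
\end{proof}

\subsection{From signed measures to a pseudo-expectation}
Let $r=20d$, and let $F^*$ be obtained from $B_d$ by applying $\Chain_{12}$ exactly $r$ times.
Its number of triangles is
$$\tau=6^d\cdot36^r=6^{82t}.$$
The copies used in these $r$ steps form a complete $36$-ary tree of height $r$ with root $F^*$.
The children of an internal node are divided into $12$ groups.
The leaves are copies of $B_d$, and we call them {\sl cells}.

\begin{definition}[Random signed measure]\label{def_mu}
\emph{Choose independently and uniformly an index $\sigma_u\in\{1,\dots,12\}$ for each internal node $u$, and a vector $z_u\in[\frac12,1]^d$ for each node $u$ other than the root.
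A child of $u$ is {\sl fresh} if it is not in group $\sigma_u$.
Each node $u$ receives a label $\ell_u$ and a parameter $\pi_u\in\mathbb R^d$ as follows.
\begin{itemize}
\item The root has label $1$ and parameter $0$.
\item The labels of the children of $u$ spell the word $\wR^{\sigma_u-1}\wO_{\ell_u}\wL^{12-\sigma_u}$.
\item A fresh node $v$ has $\pi_v=z_v$. Every other child inherits the parameter of its parent.
\end{itemize}
On a cell $x$ we put the measure $\beta_x=\beta^d_{\ell_x,\pi_x}$, and we let $\mu$ be the product of these measures.
The cell $x$ is {\sl signed} if $\pi_x=0$.}
\end{definition}

A cell is signed exactly when its path to the root contains no fresh node.
Otherwise, let $v$ be the lowest fresh node on this path.
Then $\pi_x=z_v$, so $\beta_x$ is a probability distribution.
Moreover, $\ell_v$ depends only on the index of the parent of $v$.
Hence $\ell_x$ is determined by the indices on the path from that parent down to $x$.

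Our pseudo-expectation will be the average of $\mu$.
To analyze it we need two estimates of a single value of a function by its mean absolute value.

\begin{lemma}\label{lem_extra}
\begin{enumerate}
\item[(a)] If $f$ is a real polynomial of total degree at most $e$ in $r$ variables and $z$ is uniform in $[\frac12,1]^r$, then $|f(0)|\leq18^e\binom{r+e}{e}\,\E|f(z)|$.
\item[(b)] If $f:\{1,\dots,m\}^r\to\mathbb R$ has degree at most $d$ and $\sigma$ is uniform, then $|f(a)|\leq2^rm^d\,\E|f(\sigma)|$ for every $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Legendre polynomials $L_a$ are orthogonal for the uniform distribution on $[-1,1]$.
On this interval $L_a$ has mean square $1/(2a+1)$ and absolute value at most $1$.
Laplace's integral formula gives $|L_a(-3)|\leq(3+\sqrt8)^a\leq6^a$.
Expand $f$ in the $\binom{r+e}{e}$ products $\prod_iL_{a_i}(4z_i-3)$ with $\sum_ia_i\leq e$.
By orthogonality, each coefficient has absolute value at most $\prod_i(2a_i+1)\,\E|f|\leq3^e\,\E|f|$.
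At $z=0$, each product has absolute value at most $6^e$.

(b) Identify the domain with $\mathbb Z_m^r$.
Only characters that depend on at most $d$ coordinates occur in the Fourier expansion of $f$.
There are at most $\sum_{j\leq d}\binom rj(m-1)^j\leq2^rm^d$ of these, and each Fourier coefficient has absolute value at most $\E|f|$.
\qed
\end{proof}

Call a random variable {\sl simple} if it is a linear combination, with nonrandom coefficients, of products
$$\beta_{y_1}(M_1)\cdots\beta_{y_s}(M_s),$$
where $y_1,\dots,y_s$ are fixed cells, not necessarily distinct, $M_a$ is a fixed monomial on $y_a$, and the degrees of $M_1,\dots,M_s$ sum to at most $d$.
The next lemma says that a simple variable cannot concentrate on the event that a given cell is signed.

\begin{lemma}\label{lem_key}
For every simple $V$ and every cell $x$,
$$\E\big(|V|\cdot\mathbf 1_{x\text{ is signed}}\big)\leq2^{-d}\,\E|V|.$$
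\end{lemma}
\begin{proof}
Let $u_0,u_1,\dots,u_r=x$ be the path from the root to $x$.
Once all indices are fixed, $V$ is a polynomial in the coordinates of the vectors $z_u$.
For $0\leq i\leq d$, let $V_i$ be obtained from $V$ by substituting $0$ for the first $i$ coordinates of each of $z_{u_1},\dots,z_{u_r}$.
If $x$ is signed then none of $u_1,\dots,u_r$ is fresh, these vectors are not used, and $V_d=V$.

\medskip
\noindent\textbf{Claim \ref{lem_key}.1.}
\emph{$\E|V_d|\leq3^r\,2^{15d}\,\E|V|$.}

\medskip
\noindent\textit{Proof.}
Let $1\leq i\leq d$, and fix all random choices except the $i$-th coordinates of $z_{u_1},\dots,z_{u_r}$.
A factor $\beta_y(M)$ involves these $r$ variables only if $y$ takes its parameter from one of $u_1,\dots,u_r$.
In that case the corresponding factor of $V_{i-1}$ has degree at most $\deg(M)/2^{i-1}$ in them, by Lemma~\ref{lem_hide}(b).
So $V_{i-1}$ has total degree at most $e_i=\lfloor d/2^{i-1}\rfloor$ in these variables.
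Applying Lemma~\ref{lem_extra}(a) and averaging over the fixed choices, we get
$$\E|V_i|\leq18^{e_i}\binom{r+e_i}{e_i}\E|V_{i-1}|.$$
For $\lambda>0$ the binomial theorem gives $\binom{r+e}{e}\leq(1+\lambda)^r(1+1/\lambda)^e$.
We use this with $\lambda=2^{-i}$, for which $1+1/\lambda\leq2^{i+1}$.
We have $\prod_{i\geq1}(1+2^{-i})<3$, $\sum_ie_i\leq2d$ and $\sum_i(i+1)e_i\leq6d$.
Therefore the product of the $d$ factors is at most $3^r\,18^{2d}\,2^{6d}\leq3^r\,2^{15d}$.
$\Box$

\medskip
\noindent\textbf{Claim \ref{lem_key}.2.}
\emph{Fix all random choices except $\sigma_{u_0},\dots,\sigma_{u_{r-1}}$.
Then $V_d$ has degree at most $d$ as a function of these $r$ indices.}

\medskip
\noindent\textit{Proof.}
Factors with a monomial of degree $0$ equal $1$, and each product has at most $d$ other factors.
So it suffices to show that, after the substitution, each factor $\beta_y(M)$ depends on at most one of the indices.
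Since $\deg(M)\leq d<2^d$, Lemma~\ref{lem_hide}(a) shows that $\beta^d_{\ell,0}(M)$ is a number $c_M$ independent of $\ell$.
The factor thus equals $c_M$ whenever $y$ takes its parameter from one of $u_0,\dots,u_r$.
This always happens if $y=x$.

Let $y\neq x$, let $u_j$ be the lowest common ancestor of $x$ and $y$, and let $w$ be the child of $u_j$ towards $y$.
The indices at $w$ and below are fixed.
If the path from $w$ to $y$ has a fresh node strictly below $w$, then $\ell_y$ and $\pi_y$ are fixed, and so is the factor.
Otherwise $\sigma_{u_j}$ decides between two cases.
If $w$ is fresh, then $\pi_y=z_w$ and $\ell_y$ is determined by $\sigma_{u_j}$.
If $w$ is not fresh, then $y$ takes its parameter from one of $u_0,\dots,u_j$, and the factor equals $c_M$.
So the factor is a function of $\sigma_{u_j}$ alone.
$\Box$

\medskip
The cell $x$ is signed for exactly one of the $12^r$ values of $(\sigma_{u_0},\dots,\sigma_{u_{r-1}})$.
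By Claim~\ref{lem_key}.2 we can apply Lemma~\ref{lem_extra}(b) to $V_d$ at this value.
Averaging over the other choices and then using Claim~\ref{lem_key}.1, we obtain
$$\E\big(|V|\cdot\mathbf 1_{x\text{ is signed}}\big)\leq12^{-r}\,2^r\,12^d\,\E|V_d|\leq2^{19d-r}\,\E|V|=2^{-d}\,\E|V|.$$
\qed
\end{proof}

\begin{theorem}\label{thm_system}
The system $\mathcal S(F^*)$ is unsatisfiable, and $\pE(f)=\E(\mu(f))$ is a pseudo-expectation of level $t$ for it.
\end{theorem}
\begin{proof}
The first statement is Lemma~\ref{lem_structure}(a), and $\pE(1)=1$ is clear.

Let $M$ be a bad monomial of degree at most $d$.
By Lemma~\ref{lem_words}, $\mu$ is supported on $\ell$-selections of $F^*$, where $\ell$ is the label of the root.
This remains true if we give the root label $2$ or $3$ in Definition~\ref{def_mu}.
Such a change affects only the labels of signed cells.
As $\mu(M)$ is a product over the cells, Lemma~\ref{lem_hide}(a) shows that it does not change $\mu(M)$.
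If $M$ selects two adjacent vertices, then $\mu(M)=0$.
If $M$ selects a vertex of a port $P_{\ell'}$, we take a root label different from $\ell'$ and again find $\mu(M)=0$.

Now let $f$ have degree at most $t$.
For a given outcome of the random choices, let $E_x$ be the operator that sums out the cell $x$ with weights $\beta_x$.
These operators commute, and are idempotent since $\beta_x$ has total sum $1$.
For a set $S$ of cells define
$$f_S=\prod_{x\in S}(1-E_x)\prod_{y\notin S}E_y\,f\qquad\text{and}\qquad W_S=\mu(f_S^2).$$
Then $f=\sum_Sf_S$, the function $f_S$ depends only on the cells in $S$, and $f_S=0$ when $|S|>t$.
If $x\in S\setminus S'$ then $E_x(f_Sf_{S'})=f_{S'}E_xf_S=0$.
Consequently
$$\pE(f^2)=\sum_{|S|\leq t}\E(W_S).$$

We show that each term is nonnegative.
Write $f=\sum_Ma_MM$, with monomials $M=\prod_xM_x$ of degree at most $t$ split over the cells.
Then $W_S$ equals
$$\sum_{M,M'}a_Ma_{M'}\prod_{x\in S}\big(\beta_x(M_xM'_x)-\beta_x(M_x)\beta_x(M'_x)\big)\prod_{y\notin S}\beta_y(M_y)\beta_y(M'_y).$$
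Each $M_xM'_x$ is zero or a monomial of degree at most $\deg(M_x)+\deg(M'_x)$, so $W_S$ is simple.
If no cell of $S$ is signed, then $W_S$ is the mean of a square under the probability distribution $\prod_{x\in S}\beta_x$, and so $W_S\geq0$.
Lemma~\ref{lem_key} now gives
$$\E(W_S)\geq\E|W_S|-2\sum_{x\in S}\E\big(|W_S|\cdot\mathbf 1_{x\text{ is signed}}\big)\geq(1-2t\cdot2^{-2t})\,\E|W_S|\geq0.$$
\qed
\end{proof}

\subsection{Lower bounds for Max Independent Set}
\begin{theorem}\label{thm_is}
For every $t\geq1$ there is a graph $H$ of rank-width at most $4$, on at most $3\tau$ vertices, such that $\alpha(H)\leq\tau-1$ and $\las_t(H)\geq\tau$, where $\tau=6^{82t}$.
\end{theorem}
\begin{proof}
Let $H$ be $F^*$ with its ports deleted.
Deleting vertices does not increase cut-ranks, so $rw(H)\leq4$ by Lemma~\ref{lem_structure}(c).
An independent set of size $\tau$ would be an independent selection avoiding the ports, so $\alpha(H)\leq\tau-1$.
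Apply Lemma~\ref{lem_transfer} to Theorem~\ref{thm_system}, with $x_v$ indicating that $v$ is selected.
The three indicators of a triangle sum to $1$, and those of deleted vertices have pseudo-expectation $0$.
Hence the objective value is $\tau$.
\qed
\end{proof}

\begin{corollary}\label{cor_gap}
For every $t\geq1$ there are $\varepsilon=2^{-O(t)}$ and infinitely many graphs $G$ of rank-width at most $5$ with $\las_t(G)\geq|V(G)|^{\varepsilon}\,\alpha(G)$.
\end{corollary}
\begin{proof}
In the lexicographic product $G_1[G_2]$, the vertices $(u,v)$ and $(u',v')$ are adjacent if $uu'\in E(G_1)$, or if $u=u'$ and $vv'\in E(G_2)$.
We have $\alpha(G_1[G_2])=\alpha(G_1)\alpha(G_2)$.
Let $\pE_1,\pE_2$ be optimal pseudo-expectations of level $t$ for $G_1,G_2$, in variables $y$ and $z$.
Substitute $x_{(u,v)}=y_uz_v$ and apply $\pE_1\otimes\pE_2$.
A function of degree at most $t$ becomes $\sum_if_i(y)g_i(z)$, with all $f_i,g_i$ of degree at most $t$.
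Its square gets the value $\sum_{i,j}\pE_1(f_if_j)\pE_2(g_ig_j)$, which is the inner product of two positive semidefinite matrices and hence nonnegative.
A bad monomial becomes a multiple of $y_uy_{u'}$ for an edge $uu'$, or of $z_vz_{v'}$ for an edge $vv'$, and gets the value $0$.
Thus $\las_t(G_1[G_2])\geq\las_t(G_1)\las_t(G_2)$.

Let $G$ be the $s$-th lexicographic power of the graph $H$ of Theorem~\ref{thm_is}.
It has $n\leq(3\tau)^s$ vertices, and
$$\las_t(G)/\alpha(G)\geq(1-1/\tau)^{-s}\geq\exp(s/\tau)\geq n^{1/(\tau\ln(3\tau))}.$$
To decompose $G$, take a decomposition tree of $H$ with cut-ranks at most $4$, and replace each leaf by the tree of the $(s-1)$-th power.
The vertices below a node are the sequences that have a given prefix and whose next entry lies in a given set $V_w\subseteq V(H)$.
In the cut matrix, the columns of sequences with another prefix are constant.
The other columns form the cut matrix of $V_w$ in $H$, with rows and columns repeated.
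The rank is therefore at most $1+4$.
\qed
\end{proof}

\subsection{Lower bounds for $q$-Coloring}
\begin{theorem}\label{thm_col}
For all $q\geq3$ and $t\geq1$ there is a graph of rank-width at most $8$, on at most $7\cdot6^{82t}+q$ vertices, that is not $q$-colorable and is accepted by level $t$.
\end{theorem}
\begin{proof}
We first build a list coloring instance with colors $0,1,2$.
Delete from $F^*$ the edges inside the triangles.
By Lemma~\ref{lem_structure}(b) the remaining graph has a proper coloring $o$ with colors $1$ and $2$.
Give a vertex $v$ the list $\{o(v)\}$ if it lies in a port, and the list $\{0,o(v)\}$ otherwise.
For each triangle, name its vertices $v_0,v_1,v_2$ and add a vertex $s$ with list $\{0,1,2\}$.
For $c\in\{0,1,2\}$, join $s$ to $v_c$ if $o(v_c)=c$.
Otherwise add a vertex $v'_c$ with list $\{c,o(v_c)\}$, adjacent to $s$ and $v_c$.
Each triangle has now become a {\sl block} of at most $7$ vertices.

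Next add three pairwise adjacent vertices $k_0,k_1,k_2$, and join $k_c$ to every block vertex whose list omits $c$.
Finally add $q-3$ vertices, each adjacent to all other vertices.
Call the result $G$.

Suppose $G$ is $q$-colorable.
After renaming colors, $k_c$ has color $c$ and all lists are respected.
If the vertex $s$ of a block has color $c$, then $v_c$ has a neighbor of color $o(v_c)$, namely $s$ or $v'_c$.
So $v_c$ has color $0$, and in particular is not in a port.
Taking this vertex in each block gives an independent selection of $F^*$ that avoids the ports, contrary to Lemma~\ref{lem_structure}(a).

To see that $G$ is accepted, we map selections to colorings.
The vertex $k_c$ gets color $c$, and the last $q-3$ vertices get fixed distinct further colors.
In a block where $v_c$ is selected, $s$ gets color $c$, the vertex $v_c$ gets color $0$, and $v'_c$, if present, gets color $o(v_c)$.
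For $b\neq c$, the vertex $v_b$ gets color $o(v_b)$, and $v'_b$, if present, gets color $b$.
No edge inside a block is monochromatic.
An edge between blocks is monochromatic only if both its ends are selected, and a list is violated only by a selected vertex of a port.
So Lemma~\ref{lem_transfer} and Theorem~\ref{thm_system} give a pseudo-expectation of level $t$.

For the width, take the tree of Lemma~\ref{lem_structure}(c) and replace the subtree of each triangle by any tree on its block.
A subset of a block has cut-rank at most $7$.
For the unions of blocks occurring in this tree, the columns of the other blocks contribute rank at most $4$, those of $k_0,k_1,k_2$ at most $3$, and those of the last $q-3$ vertices at most $1$.
Attach above the root a tree on $k_0,k_1,k_2$ and, if $q>3$, a tree on the last $q-3$ vertices.
All new sets have cut-rank at most $4$.
\qed
\end{proof}

Together with Theorem~\ref{thm_upper} and the inequalities of Section~\ref{sec_def}, this determines the level up to a constant factor.

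\begin{corollary}\label{cor_tight}
Fix $q\geq3$ and $k\geq8$.
The smallest level of the Lasserre hierarchy that decides $q$-Coloring on all graphs with at most $n$ vertices and rank-width at most $k$ is $\Theta(\log n)$.
The same holds for mim-width and, when $k\geq511$, for clique-width and boolean-width.
\end{corollary}

\begin{remark}
At level $\Theta(\log n)$ the moment matrix has $n^{\Theta(\log n)}$ rows.
So the hierarchy needs programs of quasi-polynomial size on a class where dynamic programming runs in polynomial time.
We have not tried to optimize any of the constants.
\end{remark}

\section{Conclusion and Perspectives}
For $q$-Coloring, passing from bounded tree-width to bounded rank-width raises the required level from a constant to $\Theta(\log n)$, and passing on to bounded mim-width changes it by no more than a constant factor.
Our bounds are tight in $n$ but not in the width.
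Is level $\Omega(k\log n)$ necessary for graphs of rank-width $k$, when $n$ is large compared to $k$?

For Max Independent Set we have proved only lower bounds.
The argument of Theorem~\ref{thm_upper} keeps track of which partial solutions have positive pseudo-probability, and loses the objective value.
Is a polylogarithmic level exact on graphs of bounded rank-width, or is level $n^{\Omega(1)}$ sometimes needed?

Finally, graphs of rank-width one are distance-hereditary and hence perfect, so the first level is exact for Max Independent Set on them.
By Theorem~\ref{thm_is} no constant level is exact at rank-width four.
We leave rank-width two and three open.

\end{document}
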